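\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\tC{\widetilde C}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\mult{mult}

\begin{document}

\title{Irrational stability thresholds of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability threshold of a $d$-dimensional Fano variety is known to be
rational whenever it is less than $(d+1)/d$. We show that it is not rational
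in general. First, we construct a del Pezzo surface with two quotient
singularities whose threshold is a quadratic irrationality. Secondly, we show
that irrational thresholds of del Pezzo surfaces accumulate at $3/2$, so that
the known range of rationality is optimal in dimension two. Finally, we
exhibit a smooth polarized threefold with transcendental stability threshold.
\end{abstract}

\section*{Introduction}

This note is concerned with the question whether the stability threshold of a
Fano variety is always a rational number. We answer it in the negative by
computing the threshold exactly for a class of singular del Pezzo surfaces.

To fix notation, let $X$ be a complex projective variety of dimension $d$ with
klt singularities, and let $L$ be an ample $\Q$-divisor on $X$. A prime divisor
$E$ on a birational model $\pi:Y\to X$ has a log discrepancy $A(E)$ and an
expected order of vanishing
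$$
   S(E)=\frac1{L^d}\int_0^\infty\vol(\pi^*L-tE)\,dt\,.
$$
The \emph{stability threshold}, or \emph{$\delta$-invariant}, of Fujita--Odaka
\cite{FO} and Blum--Jonsson \cite{BJ} is the number
$$
   \delta(X,L)=\inf_E\frac{A(E)}{S(E)}\,.
$$
If $X$ is a \emph{Fano variety}, i.e., if $-K_X$ is ample, one writes
$\delta(X)=\delta(X,-K_X)$. Fano varieties of dimension two are called
\emph{del Pezzo surfaces}.

Liu, Xu and Zhuang \cite{LXZ} proved for Fano varieties, and more generally for
log Fano pairs, that if the threshold is less than $(d+1)/d$, then it is
rational and the infimum is attained by a divisor. Much less is known above this
bound. The closest earlier work is that of Abban and Zhuang \cite{AZ}. They found
that the \emph{local} threshold of a smooth cubic surface takes the value
$9/(25-8\sqrt6)$ at certain points, and this leads to log Fano \emph{pairs} with
irrational threshold once a boundary is added. The threshold of the cubic
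surface itself is rational, however, because other points give smaller values.
To our knowledge, no Fano variety with irrational threshold was known. Our first
result provides one.

\begin{introtheorem}\label{thm-irrational}
There is a del Pezzo surface $X$ with $K_X^2=5/33$, whose only singularities
are two quotient points of types $\frac13(1,1)$ and $\frac1{11}(1,3)$, such that
$$
   \delta(X)=\frac{45}{7081-264\sqrt{715}}=2.066\ldots
$$
No divisor over $X$ computes $\delta(X)$.
\end{introtheorem}

One may then ask whether the theorem of \cite{LXZ} remains true at least a
little beyond $(d+1)/d$. In dimension two it does not, even in the absence of
a boundary:

\begin{introtheorem}\label{thm-sharp}
For every $\varepsilon>0$ there is a del Pezzo surface $X$ with two cyclic
quotient singularities such that
$$
   \frac32<\delta(X)<\frac32+\varepsilon\,,
$$
the number $\delta(X)$ is irrational, and no divisor over $X$ computes it.
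\end{introtheorem}

Both results follow from a closed formula (Theorem~\ref{thm-formula}) for
surfaces carrying an anticanonical cycle of two negative curves. The threshold
is attained by a monomial valuation at a node of the cycle. For such valuations
the ray $\pi^*L-tE$ passes through three Zariski chambers, and $S$ turns out to
be a non-linear rational function of the weights.

The thresholds obtained in this way are quadratic over $\Q$. For arbitrary
polarizations even algebraicity fails:

\begin{introtheorem}\label{thm-transcendental}
There are a smooth projective threefold $X$ and an ample line bundle $L$ on $X$
with
$$
   \delta(X,L)=\frac{34}{192+\log2}\,.
$$
In particular, stability thresholds can be transcendental.
\end{introtheorem}

The examples are constructed in Sect.~\ref{sect-examples}. We do not know
whether a \emph{smooth} Fano variety can have irrational threshold.

\section{Boundary divisors}\label{sect-boundary}

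\paragraph{Valuations.}
The functions $A$ and $S$ extend to valuations and are homogeneous of degree
one. Admitting all non-trivial valuations of finite log discrepancy does not
change the infimum that defines $\delta$. Moreover,
$S(v)=\lim_m\max_Dv(D)$, where $D$ runs through the $m$-basis type divisors of
$L$, which are certain effective $\Q$-divisors $D\sim_\Q L$ (see \cite{BJ} for
these facts). We will use the following four standard statements. The first
is immediate from the description of $S$ just given.
\begin{itemize}
\item[(V1)]
   If $\lambda\ge0$ and $v(D)\le\lambda v'(D)+c$ for all effective
   $D\sim_\Q L$, then $S(v)\le\lambda S(v')+c$.
\item[(V2)]
   If $v(D)\le c$ for all effective $D\sim_\Q L$, then
   $S(v)\le\frac d{d+1}c$ (see \cite[Sect.~3]{BJ}).
\item[(V3)]
   If $D$ is an effective $\Q$-divisor with $\mult_qD\le c$ at a smooth point
   $q$ of $X$, then $(X,\frac1cD)$ is log canonical near $q$ (see
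   \cite[Sect.~9.5]{PAG}).
\item[(V4)]
   (Inversion of adjunction, \cite[Theorem~5.50]{KM}.) Let $E$ be a smooth
   divisor on a smooth variety $Y$, and let $D$ be an effective $\Q$-divisor
   whose support does not contain $E$. If $(E,D|_E)$ is log canonical near a
   point $q\in E$, then so is $(Y,E+D)$.
\end{itemize}

\paragraph{Bigons.}
Let $X$ be a del Pezzo surface and $L=-K_X$. We call an anticanonical divisor
$C=C_1+C_2$ a \emph{bigon} if the following conditions hold.
\begin{itemize}
\item[(B1)]
   $C_1$ and $C_2$ are smooth irreducible curves that meet in exactly two
   points $p,p'$, and $X$ is smooth away from these points.
\item[(B2)]
   Near $p$ (resp.\ $p'$) the pair $(X,C)$ is analytically the quotient of
   $\C^2$ with its coordinate axes by a cyclic group of order $n$ (resp.\ $n'$),
   acting diagonally and freely outside the origin. We label the points so that
   $n\ge n'$.
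\item[(B3)]
   $C_1^2<0$, $C_2^2<0$, and $(C_1^2)(C_2^2)\ge(\frac1{n'}-\frac1n)^2$.
\end{itemize}
A bigon is fixed throughout this section and the next. We have
$C_1\cdot C_2=\frac1n+\frac1{n'}$, and we introduce the positive rational numbers
\begin{equation}\label{eq-constants}
   e=\frac n{n'}\,,\qquad b_i=-nC_i^2\,,\qquad
   \ell_i=nL\cdot C_i=1+e-b_i\,,\qquad \kappa=nL^2=\ell_1+\ell_2\,.
\end{equation}

For a pair $w=(w_1,w_2)$ of positive real numbers let $v_w$ be the monomial
valuation at $p$ with $v_w(C_i)=w_i$. Then $A(v_w)=w_1+w_2$. If
$w'_i\le\lambda w_i$ for $i=1,2$, then $v_{w'}\le\lambda v_w$ on effective
divisors, so that $S(v_w)$ is continuous in $w$ by (V1).

When $w_1/w_2$ is rational, we can scale $w$ so that $v_w=\ord_E$, where $E$ is
the exceptional curve of a toric blow-up $\pi:Y\to X$ at $p$. Let $\tC_i$ be the
strict transform of $C_i$ and $\tC=\tC_1+\tC_2$. Both $Y$ and $E$ are smooth at
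the points of $E\setminus\tC$. One has $\pi^*C_i=\tC_i+w_iE$ and
\begin{equation}\label{eq-intersections}
\begin{gathered}
   nE^2=-\frac1{w_1w_2}\,,\qquad nE\cdot\tC_1=\frac1{w_2}\,,\qquad
   nE\cdot\tC_2=\frac1{w_1}\,,\\
   n\tC_1^2=-b_1-\frac{w_1}{w_2}\,,\qquad n\tC_2^2=-b_2-\frac{w_2}{w_1}\,,\qquad
   n\tC_1\cdot\tC_2=e\,.
\end{gathered}
\end{equation}
The same formulas hold at $p'$, if $n$ and $n'$ are interchanged in
\eqref{eq-constants} and \eqref{eq-intersections}. At either point (B3) gives
$$
   \Bigl(b_1+\frac{w_1}{w_2}\Bigr)\Bigl(b_2+\frac{w_2}{w_1}\Bigr)
   \ge\bigl(1+\sqrt{b_1b_2}\bigr)^2\ge e^2\,,
$$
and the first inequality is strict for all but one value of $w_1/w_2$. So the
intersection matrix of $\tC_1,\tC_2$ is always negative semidefinite, and it is
negative definite with at most one exception.

By a \emph{boundary divisor} we mean one of these toric divisors over $p$ or
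$p'$, or one of the curves $C_1,C_2$. For $E=C_i$ we put $Y=X$ and $\tC=C-C_i$.
In all cases
$$
   \pi^*C=\tC+A(E)E\,,\qquad\text{and $\tC$ is not big.}
$$

\begin{lemma}\label{lemma-zariski}
Let $E$ be a boundary divisor and $T=A(E)$. Then $\pi^*L-tE$ is not
pseudoeffective for $t>T$. For $0\le t\le T$ its Zariski decomposition
$P(t)+N(t)$ satisfies
$$
   N(t)\le\frac tT\,\tC\qquad\text{and}\qquad P(t)\cdot E\le\frac{L^2}T\,.
$$
\end{lemma}

\begin{proof}
The first assertion holds because $\pi^*L$ is big, while $\pi^*L-TE\equiv\tC$ is
not. The formula
$\pi^*L-tE\equiv(1-\frac tT)\pi^*L+\frac tT\tC$ writes our class as the sum of a
nef and an effective divisor, which bounds the negative part. Finally, $P(t)$ and
$\pi^*L$ are nef, and the classes $\pi^*L-TE$ and $\pi^*L-P(t)$ are effective.
Hence $T\,P(t)\cdot E\le P(t)\cdot\pi^*L\le L^2$.
\end{proof}

\paragraph{Reduction to the boundary.}
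The next statement allows us to disregard all other divisors. Its proof is a
simple variant of the adjunction method of \cite{AZ}.

\begin{proposition}\label{prop-reduction}
Let $a$ and $\mu$ be positive numbers such that
\begin{itemize}
\item[\rm(i)] $A(E)\ge a$ for all boundary divisors $E$, and
\item[\rm(ii)] $\mult_qD\le\mu$ for all effective $D\sim_\Q L$ and all
   $q\in X\setminus C$.
\end{itemize}
Then for every divisorial valuation $v$ there is a boundary divisor $E$ with
$$
   \frac{S(v)}{A(v)}\le\max\Bigl\{\frac{S(E)}{A(E)}\,,\ \frac{L^2}a\,,\
   \frac{2\mu}3\Bigr\}\,.
$$
\end{proposition}

\begin{proof}
If the center of $v$ contains a point outside $C$, then $v(D)\le\mu A(v)$ for
all effective $D\sim_\Q L$ by (V3), and we conclude by (V2).

Suppose then that the center lies in $C$, and that $v$ is not a multiple of the
valuation given by a boundary divisor. We claim that there is a boundary divisor
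$E\subset Y$ such that the center of $v$ on $Y$ is a point $q\in E\setminus\tC$.
If the center on $X$ is different from $p$ and $p'$, take the curve $C_i$ that
contains it. Otherwise take the toric divisor over the center whose weights are
proportional to $(v(C_1),v(C_2))$. Since $v(C_i)=v(\tC_i)+w_iv(E)$, and since at
most one of the numbers $v(\tC_i)$ is non-zero, both of them vanish. This proves
the claim.

Put $\lambda=v(E)$ and $A'=A_Y(v)-\lambda\ge0$, so that
$A(v)=\lambda A(E)+A'$. Given an effective $D\sim_\Q L$, let $t=\ord_E(D)$ and
write
$$
   \pi^*D=tE+N(t)+D'\,.
$$
Here $D'\equiv P(t)$ is effective, and its support does not contain $E$. By
Lemma~\ref{lemma-zariski} the divisor $N(t)$ does not pass through $q$, and
$(D'\cdot E)_q\le P(t)\cdot E\le L^2/a$. It follows from (V4) that
$v(D')\le A'L^2/a$. Thus $v(D)\le\lambda\ord_E(D)+A'L^2/a$, and (V1) yields
$$
   S(v)\le\lambda S(E)+A'\,\frac{L^2}a\,.
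$$
Dividing by $A(v)=\lambda A(E)+A'$ gives the assertion.
\end{proof}

\section{Monomial valuations}\label{sect-monomial}

We now compute $S(v_w)$ by following the ray $\pi^*L-tE$ through the Zariski
chambers of $Y$, i.e., through the regions where the support of the negative
part is constant (see \cite{BKS}).

\begin{proposition}\label{prop-S}
Suppose that $\ell_1w_2\le\ell_2w_1$, and put $z=(1+e)w_1+b_1w_2$. Then
\begin{equation}\label{eq-S}
   3S(v_w)=w_1+w_2+\ell_1w_2+
   \frac{(\ell_2w_1-\ell_1w_2)\bigl(\ell_2w_1+(\ell_2b_1+e\ell_1)w_2\bigr)}
        {\kappa z}\,.
\end{equation}
If $\ell_1w_2\ge\ell_2w_1$, the same holds with the indices $1$ and $2$
interchanged. The corresponding formulas at $p'$ are obtained by interchanging
$n$ and $n'$ in \eqref{eq-constants}.
\end{proposition}

\begin{proof}
By continuity and homogeneity we may assume that $v_w=\ord_E$ and that
$\tC_1,\tC_2$ have negative definite intersection matrix. Let $T=w_1+w_2$ and
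$D_t=\pi^*L-tE$. Negative definiteness has two consequences. First,
$N(T)=\tC$ and $P(T)=0$. Secondly, for each $t$ there is just one divisor
$N=\nu_1\tC_1+\nu_2\tC_2$ with
\begin{equation}\label{eq-complementary}
   \nu_i\ge0,\qquad (D_t-N)\cdot\tC_i\ge0,\qquad
   \nu_i\,(D_t-N)\cdot\tC_i=0\qquad(i=1,2)\,.
\end{equation}
For $0\le t\le T$ this divisor is $N(t)$, by Lemma~\ref{lemma-zariski}.

From \eqref{eq-intersections} we get $nD_t\cdot\tC_1=\ell_1-t/w_2$ and
$nD_t\cdot\tC_2=\ell_2-t/w_1$. Put
$$
   u=w_1+b_1w_2\,,\qquad t_1=\ell_1w_2\,,\qquad
   t_2=t_1+\frac{u\,(\ell_2w_1-\ell_1w_2)}z\,.
$$
The solution of \eqref{eq-complementary} is then as follows.
\begin{itemize}
\item
   For $0\le t\le t_1$ it is $N=0$.
\item
   For $t_1\le t\le t_2$ it is $N=\frac{t-t_1}u\,\tC_1$. Indeed, with this choice
   $(D_t-N)\cdot\tC_1=0$, and $z=u+ew_1$ shows that
   $$
      n(D_t-N)\cdot\tC_2=\ell_2-\frac t{w_1}-\frac{e(t-t_1)}u
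      =\frac{z\,(t_2-t)}{uw_1}\ge0\,.
   $$
\item
   For $t\ge t_2$ it is the solution of the two linear equations
   $(D_t-N)\cdot\tC_i=0$. To see this, recall that if a negative definite matrix
   has non-negative off-diagonal entries, then its inverse has no positive entry
   (\cite{BKS}, \cite[Lemma~A.1]{BF}). As the numbers $D_t\cdot\tC_i$ decrease
   with $t$, the $\nu_i$ increase, and so they remain non-negative.
\end{itemize}
Since $N(T)=\tC$, we have $t_2<T$.

The function $\vol(D_t)=P(t)^2$ is piecewise quadratic on $[0,T]$, with
continuous derivative $-2P(t)\cdot E$, and both the function and its derivative
vanish at $T$. Therefore
$$
   n\vol(D_t)=\kappa-\frac{t^2}{w_1w_2}+\frac{(t-t_1)_+^2}{uw_2}
   +c_2(t-t_2)_+^2+c_3(t-T)_+^2\qquad\text{for all }t\ge0\,,
$$
where $x_+=\max(x,0)$ and $c_2,c_3$ are constants. Lemma~\ref{lemma-spline} in
the appendix now gives
$$
   3S(E)=T+t_2-\frac{\ell_1(t_2-t_1)(T-t_1)}{\kappa u}
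   =T+t_1+\frac{\ell_2w_1-\ell_1w_2}{\kappa z}\,
   \bigl(\kappa u-\ell_1(T-t_1)\bigr)\,.
$$
Using $\kappa=\ell_1+\ell_2$ and $b_1+\ell_1-1=e$, one finds that the last
factor equals $\ell_2w_1+(\ell_2b_1+e\ell_1)w_2$.
\end{proof}

In order to state the maximum of $S/A$ we put
$$
   \Theta=(1+e)\kappa-\ell_1\ell_2\,,\qquad
   \rho=e\kappa-\ell_1(\ell_2-\ell_1)\,.
$$

\begin{proposition}\label{prop-maximum}
Suppose that $\ell_1<\ell_2\le(1+e)\ell_1$. Then $\rho>0$, and the supremum
$\sigma$ of $S(E)/A(E)$ over all boundary divisors is given by
\begin{equation}\label{eq-sigma}
   3\sigma=2+e+\frac{\Theta}{\kappa\ell_1^2}
   \Bigl(2e\kappa-\ell_1\ell_2-2\sqrt{e\kappa\rho}\Bigr)\,.
\end{equation}
It is attained by a monomial valuation at $p$, and
$1+\ell_1\ell_2/\kappa<3\sigma\le2$. If $e\kappa\rho$ is not a square in $\Q$,
then $\sigma$ is irrational and is not attained by a boundary divisor.
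\end{proposition}

\begin{proof}
We normalize the weights by $w_1+w_2=1$, so that $A(v_w)=1$.

Let us first compare $p'$ with $p$. In passing from $p'$ to $p$, the quantities
$\ell_i$, $b_i$, $\kappa$, $1+e$ and $z$ are all multiplied by $n/n'\ge1$. The
condition $\ell_1w_2\le\ell_2w_1$ is unchanged, and $\ell_2b_1+e\ell_1$ is
multiplied by at least $n/n'$. So the right-hand side of \eqref{eq-S} does not
decrease. The same is true with the indices interchanged. Furthermore, (V1) shows
that $S(C_1)$ and $S(C_2)$ are at most the limits of $S(v_w)$ for $w\to(1,0)$
and $w\to(0,1)$, respectively. Hence $\sigma$ is the supremum of $S(v_w)$ at $p$.

In the range $\ell_1w_2\le\ell_2w_1$ we use $z=1+e-\ell_1w_2$ as a coordinate.
It runs between the positive numbers $\Theta/\kappa$ and $1+e$. The two factors
in the numerator of \eqref{eq-S} are
$$
   \frac{\kappa z-\Theta}{\ell_1}\qquad\text{and}\qquad
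   \frac{e\Theta-(e\kappa-\ell_1\ell_2)z}{\ell_1}\,,
$$
so that $3S(v_w)=\varphi(z)$, where
$$
   \varphi(z)=2+e+\frac{\Theta(2e\kappa-\ell_1\ell_2)}{\kappa\ell_1^2}
   -\frac1{\ell_1^2}\Bigl(\rho z+\frac{e\Theta^2}{\kappa z}\Bigr)\,.
$$
This function is strictly concave, and our hypothesis gives
$$
   \varphi'\Bigl(\frac\Theta\kappa\Bigr)=\frac{\ell_2-\ell_1}{\ell_1}>0\,,\qquad
   \varphi\Bigl(\frac\Theta\kappa\Bigr)=1+\frac{\ell_1\ell_2}\kappa
   \ge1+\frac{\ell_2^2}{(1+e)\kappa}=\varphi(1+e)\,.
$$
So $\varphi$ has its maximum at an interior critical point. This forces
$\rho>0$. The critical point is $z=\Theta\sqrt{e/(\kappa\rho)}$, and the value
of $\varphi$ there is the right-hand side of \eqref{eq-sigma}.

In the range $\ell_1w_2\ge\ell_2w_1$ the same computation applies with the
indices interchanged. The resulting concave function has derivative
$(\ell_1-\ell_2)/\ell_2<0$ at its left endpoint $\Theta/\kappa$. Hence it is
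bounded above by its value $1+\ell_1\ell_2/\kappa$ at that point. This proves
\eqref{eq-sigma} and the lower bound for $3\sigma$. The upper bound follows from
(V2) and Lemma~\ref{lemma-zariski}.

Finally, Proposition~\ref{prop-S} shows that $S(E)/A(E)$ is rational for every
toric divisor $E$ over $p$ or $p'$, and that the two limits bounding $S(C_1)$ and
$S(C_2)$ are rational as well. If $\sigma$ is irrational, all these numbers are
therefore strictly less than $\sigma$.
\end{proof}

Combining Propositions~\ref{prop-reduction} and~\ref{prop-maximum}, we obtain:

\begin{theorem}\label{thm-formula}
Let $X$ be a del Pezzo surface with a bigon such that
$\ell_1<\ell_2\le(1+e)\ell_1$. Let $\sigma$ be given by \eqref{eq-sigma}, let
$a$ and $\mu$ be as in Proposition~\ref{prop-reduction}, and assume that
$$
   \frac{L^2}a<\sigma\qquad\text{and}\qquad\frac{2\mu}3<\sigma\,.
$$
Then $\delta(X)=1/\sigma$. If $e\kappa\rho$ is not a square in $\Q$, then
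$\delta(X)$ is irrational, and no divisor over $X$ computes it.
\end{theorem}

\begin{remark}
A plane section of a smooth cubic surface that consists of a line and a
transversal conic has $e=1$, $\ell_1=1$ and $\ell_2=2$. It is not a bigon, since
the conic has self-intersection zero. Nevertheless, substituting these values
into \eqref{eq-sigma} gives $1/\sigma=9/(25-8\sqrt6)$, the local threshold found
in~\cite{AZ}.
\end{remark}

\section{Examples}\label{sect-examples}

Our del Pezzo surfaces are obtained in the following way. We start with an
anticanonical cycle on a smooth del Pezzo surface $V$, perform toric blow-ups
$W\to V$ at its nodes, and contract all components of the new cycle except two
curves $C_1,C_2$. The contracted curves will form chains of smooth rational
curves of self-intersection at most $-2$. So we get a morphism $g:W\to X$ to a
projective surface with cyclic quotient singularities, on which $C=C_1+C_2$ is
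anticanonical and satisfies (B1) and (B2) (cf.\ \cite[Theorem~4.15]{KM}). The
support of $g^*C$ is the whole cycle, and every curve on $W$ meets the cycle,
because $-K_V$ is ample. By Nakai's criterion, $L=-K_X$ is therefore ample as
soon as $L\cdot C_1$ and $L\cdot C_2$ are positive.

\paragraph{A surface with irrational threshold.}
Here we start from a del Pezzo surface of degree two.

\begin{proof}[Proof of Theorem~\ref{thm-irrational}]
Let $V\to\PP^2$ be a double cover branched along a smooth quartic, and let
$R\in|-K_V|$ be the preimage of a general tangent line of the quartic. It is an
irreducible curve with $R^2=2$ and a single node $o$. Blow up $o$, with
exceptional curve $G$. Next blow up one of the two points of $R\cap G$, with
exceptional curve $G'$. Finally blow up $G'\cap R$ and $G'\cap G$, with
exceptional curves $C_1$ and $C_2$. (Strict transforms keep their names.) On the
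resulting surface $W$ we have the anticanonical cycle
$$
   (R,\ C_1,\ G',\ C_2,\ G)\qquad\text{with self-intersections}\qquad
   (-4,-1,-3,-1,-3)\,.
$$
Let $g:W\to X$ contract $R\cup G$ to a point $p$ and $G'$ to a point $p'$. These
points are of types $\frac1{11}(1,3)$ and $\frac13(1,1)$, so $n=11$ and $n'=3$.
We have
$$
   g^*C_1=C_1+\tfrac13G'+\tfrac3{11}R+\tfrac1{11}G\,,\qquad
   g^*C_2=C_2+\tfrac13G'+\tfrac1{11}R+\tfrac4{11}G\,,
$$
and hence, on $X$,
$$
   C_1^2=-\tfrac{13}{33}\,,\quad C_2^2=-\tfrac{10}{33}\,,\quad
   C_1\cdot C_2=\tfrac{14}{33}\,,\quad
   L\cdot C_1=\tfrac1{33}\,,\quad L\cdot C_2=\tfrac4{33}\,.
$$
Thus $X$ is a del Pezzo surface with $L^2=\frac5{33}$. Condition (B3) reads
$130\ge64$, so $C$ is a bigon. Its invariants are
$$
   e=\tfrac{11}3\,,\quad\ell_1=\tfrac13\,,\quad\ell_2=\tfrac43\,,\quad
   \kappa=\tfrac53\,,\quad\Theta=\tfrac{22}3\,,\quad\rho=\tfrac{52}9\,.
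$$
They satisfy $\ell_1<\ell_2\le(1+e)\ell_1=\frac{14}9$. The number
$e\kappa\rho=\frac4{81}\cdot715$ is not a square, and \eqref{eq-sigma} gives
$$
   \sigma=\frac{7081-264\sqrt{715}}{45}=0.4839\ldots
$$

It remains to find $a$ and $\mu$. The log discrepancies of $R$, $G$, $G'$ and
$C_i$ are their coefficients in $g^*C$, namely $\frac4{11}$, $\frac5{11}$,
$\frac23$ and $1$. Any other boundary divisor is toric over a node of the cycle
on $W$, so its log discrepancy is a combination of two of these numbers with
positive integer coefficients. We may thus take $a=\frac4{11}$, and then
$L^2/a=\frac5{12}<\sigma$.

Now let $q\in X\setminus C=V\setminus R$. As $|-K_V|$ is a net, it has a member
$Z$ passing through $o$ and $q$. We have $Z\cdot R=2=\mult_oR$, and $R$ is ample.
It follows that $Z$ is reduced and irreducible, smooth at $o$, and transversal to
both branches of $R$. Its strict transform on $W$ therefore has
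self-intersection $1$, and it meets the cycle only once, transversally, at a
point of $G$ that lies on no other component. For the image of this curve on $X$,
again denoted by $Z$, we obtain
$$
   L\cdot Z=\tfrac5{11}\,,\qquad Z^2=1+\tfrac4{11}=\tfrac{15}{11}\,.
$$
Moreover $m=\mult_qZ$ equals $1$ or $2$, since the curve has arithmetic genus
one on $V$. Let $D\sim_\Q L$ be effective, and write $D=cZ+D'$, where $D'$ does
not contain $Z$. From $L\cdot D'\ge0$ we get $0\le c\le\frac13$. Therefore
$$
   \mult_qD\le mc+\frac{D'\cdot Z}m=mc+\frac{5(1-3c)}{11m}
   \le\max\Bigl\{\frac m3\,,\,\frac5{11m}\Bigr\}\le\frac23\,.
$$
So we may take $\mu=\frac23$. As $\frac49<\sigma$, Theorem~\ref{thm-formula}
applies.
\end{proof}

\paragraph{Surfaces with thresholds close to $3/2$.}
We turn next to a family of surfaces that is obtained from a cubic surface.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
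Let $V\subset\PP^3$ be a smooth cubic surface. A general plane through a line
$\Lambda\subset V$ cuts out $\Lambda+Q$, where $Q$ is a smooth conic that meets
$\Lambda$ transversally in two points. Let $k\ge8$ be an integer with
$k\equiv3\pmod5$, and put $r=7k-1$. Then $r\ge55$, and $r$ is divisible by $5$.

At one of the points of $\Lambda\cap Q$ consider the toric blow-up $W\to V$ that
extracts exactly the two divisors $C_1$ and $C_2$ along which $(\Lambda,Q)$
vanishes to the orders $(k,1)$ and $(1,7)$, respectively. The only singular point
of $W$ is $p'=C_1\cap C_2$, a cyclic quotient point of order $n'=r$. The curves
$\Lambda,C_1,C_2,Q$ form a cycle on $W$, with
$$
   \Lambda^2=-(k+1)\,,\qquad C_1^2=-\frac7r\,,\qquad C_2^2=-\frac kr\,,\qquad
   Q^2=-7\,.
$$
Let $g:W\to X$ contract $\Lambda\cup Q$ to a point $p$. Its order is
$n=7(k+1)-1=r+7$. We have
$$
   g^*C_1=C_1+\frac7n\Lambda+\frac1nQ\,,\qquad
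   g^*C_2=C_2+\frac1n\Lambda+\frac{k+1}nQ\,,
$$
so that on $X$
$$
   C_1^2=-\frac{49}{nr}\,,\qquad C_2^2=-\frac1{nr}\,,\qquad
   C_1\cdot C_2=\frac{2r+7}{nr}\,.
$$
Hence $X$ is a del Pezzo surface. Condition (B3) holds with equality, and the
invariants of the bigon $C$ are
\begin{gather*}
   e=\frac{r+7}r\,,\qquad\ell_1=\frac{2r-42}r\,,\qquad\ell_2=\frac{2r+6}r\,,\\
   \kappa=\frac{4(r-9)}r\,,\qquad\Theta=4e\,,\qquad
   \rho=\frac{4(r^2-26r+441)}{r^2}\,.
\end{gather*}
Since $r\ge55$, we have $1<\ell_1<2<\ell_2<2\ell_1$. So
Proposition~\ref{prop-maximum} applies, and it shows that
$\frac59<\sigma\le\frac23$.

The log discrepancies of $\Lambda$ and $Q$ over $X$ are $8/n$ and $(k+2)/n$. As
in the previous proof, every boundary divisor over $p$ has log discrepancy at
least $8/n$. Along a boundary divisor over $p'$, the pair $(\Lambda,Q)$ on $V$
vanishes to positive integral orders $(i,j)$. Its log discrepancy is the linear
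function of $(i,j)$ that takes the value $1$ at $(k,1)$ and at $(1,7)$, and so it
equals
$$
   \frac{6i+(k-1)j}r>\frac8n\,.
$$
We may therefore take $a=8/n$, which gives $L^2/a=\kappa/8<\frac12<\sigma$.

If $D\sim_\Q L$ is effective, then the push-forward of $g^*D$ to $V$ is an
effective $\Q$-divisor of class $\frac8n\Lambda+\frac{k+2}nQ$. Its degree in
$\PP^3$ is $(2k+12)/(7k+6)<\frac12$, and the degree bounds its multiplicity at
every point. So we may take $\mu=\frac12$.

By Theorem~\ref{thm-formula} we conclude that $\delta(X)=1/\sigma$. Explicitly,
put
$$
   \Pi=(r+7)(r-9)(r^2-26r+441)\,.
$$
Then $e\kappa\rho=16\,\Pi/r^4$, and \eqref{eq-sigma} becomes
$$
   \frac3{\delta(X)}=3+\frac7r+
   \frac{(r+7)\bigl(r^2+14r-63-2\sqrt\Pi\bigr)}{(r-9)(r-21)^2}\,.
$$
As $5$ divides $r$, we have $\Pi\equiv2\pmod5$, so $\Pi$ is not a square.
Therefore $\delta(X)$ is irrational and is not computed by a divisor. In
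particular the inequality $\delta(X)\ge\frac32$ is strict. For $k\to\infty$ the
right-hand side of the last formula tends to $2$, and hence $\delta(X)$ tends to
$\frac32$.
\end{proof}

\paragraph{A threefold with transcendental threshold.}
We use a projective bundle over an abelian surface. Such bundles were used by
Cutkosky \cite{Cut} to produce irrational asymptotic invariants, and by
K\"uronya, Lozovanu and Maclean \cite{KLM} to produce a transcendental volume on
a fourfold.

\begin{proof}[Proof of Theorem~\ref{thm-transcendental}]
Let $B$ be an elliptic curve. On $B\times B$ let $F_1$ and $F_2$ be fibres of the
two projections, and let $\Delta$ be the diagonal. For $0\le s\le1$ the class
$L_s=11F_1+F_2+s\Delta$ is ample, with
$$
   L_s^2=2(11+12s)\,,\qquad L_s\cdot F_1=1+s\,.
$$
Put $X=\PP(\cO(L_0)\oplus\cO(L_1))$ and $L=\cO_X(1)$, which is ample. Let $F$ be
any fibre of the smooth morphism $X\to B$ induced by the first projection.

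The push-forward of $\cO_X(m)$ to $B\times B$ is
$\bigoplus_{i+j=m}\cO(iL_0+jL_1)$, and therefore
$$
   \vol(L-tF)=3\int_0^1\vol(L_s-tF_1)\,ds\,.
$$
On an abelian surface all pseudoeffective classes are nef, so the integrand
equals $(L_s^2-2tL_s\cdot F_1)_+$. Integrating over $t$, we find
$$
   S(F)=\frac{\displaystyle\int_0^1\frac{(L_s^2)^2}{4L_s\cdot F_1}\,ds}
             {\displaystyle\int_0^1L_s^2\,ds}
       =\frac1{34}\int_0^1\frac{(11+12s)^2}{1+s}\,ds
       =\frac{192+\log2}{34}>5\,.
$$
As $A(F)=1$, it is enough to show that $S(v)\le S(F)A(v)$ for every divisorial
valuation~$v$.

Choose the fibre $F$ so that it meets the center of $v$. It is the ruled surface
over $B$ associated with the sum of two line bundles of degrees $1$ and $2$. If
$f$ denotes a ruling, then $L|_F+2f$ is very ample, and
$L|_F\cdot(L|_F+2f)=5$. So every effective $\Q$-divisor on $F$ that is
numerically equivalent to $L|_F$ has multiplicity at most $5$ at all points.
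Let now $D\sim_\Q L$ be effective, and write $D=\ord_F(D)F+D'$. Then
$D'|_F\equiv L|_F$, and by (V3) and (V4) the pair $(X,F+\frac15D')$ is log
canonical near $F$. Hence
$$
   v(D)\le v(F)\ord_F(D)+5\bigl(A(v)-v(F)\bigr)\,.
$$
Since $A(v)\ge v(F)$ and $S(F)>5$, we obtain from (V1) that
$$
   S(v)\le v(F)S(F)+5\bigl(A(v)-v(F)\bigr)\le S(F)A(v)\,.
$$
Thus $\delta(X,L)=1/S(F)$. This number is transcendental, because $\log2$ is
transcendental by Lindemann's theorem.
\end{proof}

\section*{Appendix}
\renewcommand\thesection{A}
\setcounter{theorem}{0}

The following elementary lemma was used in the proof of
Proposition~\ref{prop-S}. It makes it unnecessary to know the volume explicitly
in the last Zariski chamber.

\begin{lemma}\label{lemma-spline}
Let $0\le t_1\le t_2\le t_3$, and suppose that the function
$$
   f(t)=\kappa+c_0t^2+\sum_{i=1}^3c_i(t-t_i)_+^2
$$
vanishes for $t\ge t_3$. Then
$$
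   3\int_0^\infty f(t)\,dt=\kappa(t_2+t_3)-c_1t_1(t_2-t_1)(t_3-t_1)\,.
$$
\end{lemma}

\begin{proof}
The polynomial $\kappa+c_0t^2+\sum c_i(t-t_i)^2$ is identically zero. Comparing
coefficients gives $\sum c_it_i=0$ and $\sum c_it_i^2=-\kappa$. Subtracting the
polynomial from $f$ gives $f(t)=-\sum c_i(t_i-t)_+^2$, and hence
$3\int_0^\infty f(t)\,dt=-\sum c_it_i^3$. The assertion now follows from
$$
   c_1t_1(t_2-t_1)(t_3-t_1)=\sum_{i=1}^3c_it_i(t_i-t_2)(t_i-t_3)
   =\sum_{i=1}^3c_it_i^3+\kappa(t_2+t_3)\,.
$$
\end{proof}

\end{document}
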